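\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\xn}{X_{\rm \scriptscriptstyle N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Spectral stability of the $curl\,curl$ operator\\ via inward and outward translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We give a short and elementary proof of the theorem of Lamberti and Zaccaron on the spectral stability of the $curl\,curl$ operator in a perfectly conducting cavity. A vector field is carried from one cavity to another by translating it inwards and outwards, and taking the curl from the first translate and the divergence from the second. No Piola transform or Gaffney inequality is needed. The proof only requires the boundaries to be graphs of continuous functions which converge uniformly, and it gives norm convergence of the resolvents at the optimal rate.

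\section{Introduction}

This paper concerns the behaviour of the resonant modes of a perfectly conducting cavity when its wall is perturbed. The cavity is a bounded domain $\Omega\subset\R^3$ with outer normal $\nu$, and for a fixed $\tau>0$ we consider the problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
\cu\cu u-\tau\nabla\di u=\lambda u, & \text{in }\Omega,\\
\nu\times u=0,\quad \di u=0, & \text{on }\partial\Omega .
\end{array}
\right.
\end{equation}
This is the usual penalized form of the Maxwell eigenvalue problem. Its divergence free solutions are the electric modes of the cavity, and the penalty term adds the gradients of the eigenfunctions of the Dirichlet Laplacian, see \cite{coda}. The energy space is $\xn(\Omega)=H_0(\cu,\Omega)\cap H(\di,\Omega)$, and we write $S_\Omega$ for the inverse of $\cu\cu-\tau\nabla\di+I$.

Let $\Omega$ and $\Omega_\epsilon$, $\epsilon>0$, be described in the charts of one atlas $\A$ as the subgraphs of functions $g_j$ and $g_{\epsilon,j}$. The main theorem of Lamberti and Zaccaron \cite[Thm.~4]{lamzac} states that $S_{\Omega_\epsilon}$ converges compactly to $S_\Omega$, so that eigenvalues and eigenfunctions converge, under three hypotheses. First, the domains are of class $C^{1,1}$. Second, there are numbers $\kappa_\epsilon\to0$ such that for all $j$
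\begin{equation}\label{assumptions}
\|g_{\epsilon,j}-g_j\|_\infty<\kappa_\epsilon,\qquad
\|D^\beta(g_{\epsilon,j}-g_j)\|_\infty=o\big(\kappa_\epsilon^{3/2-|\beta|}\big)\quad\text{for }|\beta|\le2 .
\end{equation}
Third, the Gaffney inequality
\begin{equation}\label{unigaff}
\|u\|_{H^1(\Omega_\epsilon)^3}\le C\|u\|_{\xn(\Omega_\epsilon)}
\end{equation}
holds with $C$ independent of $\epsilon$. Their proof transports test fields by pasting together local Piola transforms. The divergence of a transported field contains second derivatives of the changes of variables, and this is the origin of \eqref{assumptions}. They verify \eqref{unigaff} in applications by means of the theory of Sobolev multipliers. For oscillating profiles $\epsilon^\alpha b(\bar x/\epsilon)$ they obtain stability when $\alpha>3/2$.

Our aim is to give a simpler proof of this theorem. It turns out to need only continuous profiles and the convergence to zero of
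\[
d_\A(\Omega_\epsilon,\Omega)=\max_j\|g_{\epsilon,j}-g_j\|_\infty ,
\]
and it gives the operator norm estimate
\begin{equation}\label{rateintro}
\|S_{\Omega_\epsilon}-S_\Omega\|\le c\,d_\A(\Omega_\epsilon,\Omega)^{1/2}.
\end{equation}

The idea is to treat the two conditions in the definition of $\xn$ separately. A field $u\in\xn(\Omega)$ translated slightly inwards belongs to $H_0(\cu,\Omega_\epsilon)$. Translated slightly outwards, it belongs to $H(\di,\Omega_\epsilon)$. One integration by parts shows that both translates are close to $u$ in $L^2$. Adding a gradient to the first translate gives it the divergence of the second, and changes neither its curl nor its boundary condition. The result is a field in $\xn(\Omega_\epsilon)$ which is close to $u$ and has hardly more energy. Then \eqref{rateintro} follows from the Dirichlet principle.

Several ingredients come from earlier work. Localized translations were used for scalar equations by Savar\'e \cite{sav} to prove regularity, and by Savar\'e and Schimperna \cite{savsch} to prove domain perturbation estimates with the same exponent $1/2$. Lemma~\ref{half} is an analogue of Savar\'e's estimate for $\xn$. It can also be read as a Rellich identity in finite differences, and its exponent agrees with Costabel's $H^{1/2}$ regularity theorem \cite{co}. The distance $d_\A$, and the comparison of spectra through a transition operator between energy spaces, are taken from Burenkov and Lamberti \cite{burlam07,burlam09}. Moving fields inwards or outwards according to the boundary condition is familiar from the construction of mollifiers, see \cite{erngue}. The correction by a gradient is the Helmholtz projection; a similar correction is used for density results in \cite{lsw,pauwau}.

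Among other approaches to stability, Dodziuk \cite{dod} proved that the eigenvalues of the Hodge Laplacian are continuous under uniform convergence of the metric. Lamberti, Pauly and Zaccaron \cite{lpz} study Maxwell eigenvalues under bi-Lipschitz deformations. Liu, Rondi and Xiao \cite{lrx} obtain stability for electromagnetic scattering, under assumptions of Lipschitz type, from Mosco convergence and higher integrability. None of these results is used below.

Section~\ref{prelim} fixes the notation. The transfer of fields between two domains is carried out in Section~\ref{transl}, see Theorem~\ref{transfer}. Section~\ref{stab} contains estimate \eqref{rateintro} and the main result, Theorem~\ref{principale}. Section~\ref{appl} deals with non-Lipschitz and oscillating boundaries, and is not needed for the theorem of \cite{lamzac}.

\section{Preliminaries and notation}\label{prelim}

\subsection{Classes of open sets}

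We use the atlas classes of \cite{burlam09,lamzac}. For $V\subset\R^3$ let $V_\rho=\{x\in V: d(x,\partial V)>\rho\}$.

\begin{defn}\label{atlas}
An atlas $\A$ consists of a number $\rho>0$, integers $1\le s'\le s$, open sets $V_1,\dots,V_s$ and rotations $r_1,\dots,r_s$ such that $r_j(V_j)=W_j\times\,]a_j,b_j[$ is a bounded box, with $W_j$ an open rectangle in $\R^2$. A bounded domain $\Omega$ is of class $C(\A)$ if
\begin{enumerate}[label=(\roman*),font=\upshape]
\item $\Omega\subset\bigcup_{j=1}^s(V_j)_\rho$, and $V_j\subset\Omega$ for $j>s'$;
\item for $j\le s'$ there is a continuous function $g_j:\overline{W_j}\to[a_j+\rho,b_j-\rho]$ such that
\[
r_j(\Omega\cap V_j)=\{(\bar x,x_3):\ \bar x\in W_j,\ a_j<x_3<g_j(\bar x)\}.
\]
\end{enumerate}
The atlas distance between two such domains $\Omega,\tilde\Omega$, with profiles $g_j,\tilde g_j$, is
$d_\A(\Omega,\tilde\Omega)=\max_{j\le s'}\|g_j-\tilde g_j\|_{L^\infty(W_j)}$.
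\end{defn}

Every domain of class $C^{1,1}(\A)$ in the sense of \cite{lamzac} is of class $C(\A)$.

We fix $\A$ and non-negative functions $\psi_j\in C_c^\infty(V_j)$ such that $\sum_j\psi_j\le1$ in $\R^3$, with equality on $\bigcup_j(V_j)_\rho$. Let $K_j$ be the support of $\psi_j$, and let $\xi_j=r_j^{-1}(0,0,1)$ be the vertical direction of the $j$-th chart. We choose $t_0\in\,]0,1]$ so that $K_j+t\xi_j\subset V_j$ for all $j$ and all $|t|\le t_0$. The letter $c$ stands for constants which depend only on $\tau$, $\A$ and these choices.

\subsection{Function spaces}

All functions are real. Functions on a domain are extended by zero, so that $L^2(\Omega)\subset L^2(\R^3)$. We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R^3)$ or $L^2(\R^3)^3$.

The space $H_0(\cu,\Omega)$ is the closure of $C_c^\infty(\Omega)^3$ in the norm $(\|u\|^2+\|\cu u\|^2)^{1/2}$. It contains $\nabla H^1_0(\Omega)$, and on it the curl commutes with extension by zero. The space $H(\di,\Omega)$ consists of the fields in $L^2(\Omega)^3$ whose distributional divergence in $\Omega$ lies in $L^2(\Omega)$. The divergence does not commute with extension by zero, so we write $\di_\Omega u$ for the divergence computed in $\Omega$ and then extended by zero. Both spaces are preserved by multiplication by $\psi\in C_c^\infty(\R^3)$, and
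\begin{equation}\label{leibniz}
\cu(\psi u)=\psi\cu u+\nabla\psi\times u,\qquad
\di_\Omega(\psi u)=\psi\di_\Omega u+\nabla\psi\cdot u .
\end{equation}
Their intersection $\xn(\Omega)$ is a Hilbert space with the scalar product
\[
Q_\Omega(u,v)=\ip{u}{v}+\ip{\cu u}{\cu v}+\tau\ip{\di_\Omega u}{\di_\Omega v}.
\]
We abbreviate $Q_\Omega(u,u)$ to $Q_\Omega(u)$.

\subsection{Weak formulations and resolvent operators}

For $f\in L^2(\R^3)^3$, let $S_\Omega f$ be the unique $u\in\xn(\Omega)$ such that $Q_\Omega(u,v)=\ip{f}{v}$ for all $v\in\xn(\Omega)$. Then $Q_\Omega(u)\le\|f\|^2$, and $S_\Omega$ is self-adjoint on $L^2(\R^3)^3$ with $0\le S_\Omega\le I$. On $L^2(\Omega)^3$ it is the resolvent operator of \cite{lamzac}, and its kernel is the orthogonal complement of that subspace. Expanding $Q_\Omega(v-u)\ge0$ gives the Dirichlet principle
\begin{equation}\label{dirichlet}
\ip{S_\Omega f}{f}=\max_{v\in\xn(\Omega)}\big(2\ip{f}{v}-Q_\Omega(v)\big),
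\end{equation}
where the maximum is attained at $v=S_\Omega f$.

If $\Omega$ is of class $C(\A)$, the embedding $\xn(\Omega)\subset L^2(\Omega)^3$ is compact. For bounded Lipschitz domains, and hence in the setting of \cite{lamzac}, this is classical \cite{web}. Lemma~\ref{compact} gives a direct proof for the whole class. Thus $S_\Omega$ is compact. Its positive eigenvalues $\mu_1(\Omega)\ge\mu_2(\Omega)\ge\dots$, repeated according to multiplicity, correspond to the eigenvalues $\lambda_n(\Omega)=\mu_n(\Omega)^{-1}-1$ of the weak form of \eqref{main}, with the same eigenfunctions.

\section{An approximation of the identity by translations}\label{transl}

In this section $\Omega$ and $\tilde\Omega$ are domains of class $C(\A)$, possibly equal. We set
\[
(\sigma_j^tv)(x)=v(x+t\xi_j).
\]
In the $j$-th chart, $\sigma_j^t$ moves supports inwards if $t>0$ and outwards if $t<0$.

\begin{lemma}\label{shift}
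Let $\psi$ be a smooth function supported in $K_j$, and let $d_\A(\Omega,\tilde\Omega)\le t\le t_0$.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item If $\eta\in C_c^\infty(\Omega)$, then $\sigma_j^t(\psi\eta)$ and $\psi\,\sigma_j^t\eta$ belong to $C_c^\infty(\tilde\Omega)$.
\item If $u\in H_0(\cu,\Omega)$, then $\sigma_j^t(\psi u)\in H_0(\cu,\tilde\Omega)$.
\item If $u\in H(\di,\Omega)$, then $\di\sigma_j^{-t}(\psi u)=\sigma_j^{-t}\di_\Omega(\psi u)$ as distributions in $\tilde\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be in the support of either function in (i). Then $x+t\xi_j\in\Omega$. One of the points $x$, $x+t\xi_j$ lies in $K_j$, so both lie in $V_j$. If $j>s'$, then $x\in V_j\subset\tilde\Omega$. If $j\le s'$, then $r_j(x)=(\bar y,y_3)$ satisfies $y_3<g_j(\bar y)-t\le\tilde g_j(\bar y)$, and again $x\in\tilde\Omega$. This proves (i), and (ii) follows by density.

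For (iii), let $\eta\in C_c^\infty(\tilde\Omega)$. By (i) with the two domains interchanged, $\psi\,\sigma_j^t\eta\in C_c^\infty(\Omega)$. Hence, by \eqref{leibniz},
\[
0=\ip{u}{\nabla(\psi\,\sigma_j^t\eta)}+\ip{\di_\Omega u}{\psi\,\sigma_j^t\eta}
=\ip{\sigma_j^{-t}(\psi u)}{\nabla\eta}+\ip{\sigma_j^{-t}\di_\Omega(\psi u)}{\eta}.\qedhere
\]
\end{proof}

The next estimate takes the place of the Gaffney inequality. Its constant does not involve the boundary.

\begin{lemma}\label{half}
Let $\psi$ be a smooth function supported in $K_j$, let $u\in\xn(\Omega)$ and $w=\psi u$. Then for $|t|\le t_0$
\[
\|\sigma_j^tw-w\|^2\le2|t|\,\|w\|\,\big(\|\di_\Omega w\|+\|\cu w\|\big).
\]
\end{lemma}

\begin{proof}
The left-hand side is even in $t$, so let $t>0$. Take $\eta\in C_c^\infty(\Omega)^3$ and set $\varphi_\theta=\sigma_j^\theta(\psi\eta)$ for $0\le\theta\le t$. By Lemma~\ref{shift}(i) with $\tilde\Omega=\Omega$, we have $\varphi_\theta\in C_c^\infty(\Omega)^3$. Since $\xi_j$ is constant, we have the vector identity (Cartan's formula)
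\[
\partial_\theta\varphi_\theta=(\xi_j\cdot\nabla)\varphi_\theta=\nabla(\xi_j\cdot\varphi_\theta)-\xi_j\times\cu\varphi_\theta .
\]
We multiply by $w$, integrate the gradient term by parts in $\Omega$, and integrate in $\theta$:
\begin{align*}
\ip{w}{\varphi_0-\varphi_t}
&=\int_0^t\big(\ip{\di_\Omega w}{\xi_j\cdot\varphi_\theta}+\ip{w}{\xi_j\times\cu\varphi_\theta}\big)\,d\theta\\
&\le t\,\big(\|\di_\Omega w\|\,\|\varphi_0\|+\|w\|\,\|\cu\varphi_0\|\big).
\end{align*}
Now let $\eta\to u$ in $H_0(\cu,\Omega)$, so that $\varphi_0\to w$ in the same space. The left-hand side tends to $\ip{w}{w-\sigma_j^tw}$, which equals $\frac12\|\sigma_j^tw-w\|^2$ because $\|\sigma_j^tw\|=\|w\|$.
\end{proof}

For a scalar or vector function $v\in L^2$ and $|t|\le t_0$, we paste the translations together by setting
\[
T_tv=\sum_{j=1}^s\sigma_j^t(\psi_jv).
\]
By the Cauchy--Schwarz inequality, $|T_tv|^2\le\big(\sum_j\sigma_j^t\psi_j\big)\sum_j\sigma_j^t(\psi_j|v|^2)$. The first factor is at most $1+c|t|$ and the second has integral at most $\|v\|^2$. Hence
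\begin{equation}\label{contraction}
\|T_tv\|\le(1+c|t|)\|v\|.
\end{equation}
For $u\in\xn(\Omega)$ we have $T_tu-u=\sum_j(\sigma_j^t-I)(\psi_ju)$, so Lemma~\ref{half} gives
\begin{equation}\label{close}
\|T_tu-u\|\le c\,|t|^{1/2}\,Q_\Omega(u)^{1/2}.
\end{equation}

\begin{theorem}\label{transfer}
Let $\delta=d_\A(\Omega,\tilde\Omega)\le t_0$. For every $u\in\xn(\Omega)$ with $Q_\Omega(u)\le1$ there exists $\tilde u\in\xn(\tilde\Omega)$ such that
\[
\|\tilde u-u\|\le c\sqrt\delta,\qquad Q_{\tilde\Omega}(\tilde u)\le Q_\Omega(u)+c\sqrt\delta .
\]
\end{theorem}

\begin{proof}
Let $\nabla p$ be the orthogonal projection of $T_{-\delta}u-T_\delta u$ onto $\nabla H_0^1(\tilde\Omega)$, which is a closed subspace of $L^2(\R^3)^3$ by the Poincar\'e inequality. Define
\[
\tilde u=T_\delta u+\nabla p .
\]
Then $\tilde u\in H_0(\cu,\tilde\Omega)$ by Lemma~\ref{shift}(ii). Since $\|\nabla p\|\le\|T_{-\delta}u-T_\delta u\|$, estimate \eqref{close} gives $\|\tilde u-u\|\le c\sqrt\delta$.

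The field $\tilde u$ has the same curl as $T_\delta u$. In $\tilde\Omega$ it has the same divergence as $T_{-\delta}u$, because $\tilde u-T_{-\delta}u$ is orthogonal to $\nabla H^1_0(\tilde\Omega)$. Using \eqref{leibniz}, Lemma~\ref{shift}(iii) and the fact that $\sum_j\nabla\psi_j=0$ on $\Omega$, we find
\begin{align*}
\cu\tilde u&=T_\delta\cu u+\sum_j(\sigma_j^{\delta}-I)(\nabla\psi_j\times u),\\
\di\tilde u&=T_{-\delta}\di_\Omega u+\sum_j(\sigma_j^{-\delta}-I)(\nabla\psi_j\cdot u)\qquad\text{in }\tilde\Omega .
\end{align*}
In particular $\tilde u\in\xn(\tilde\Omega)$. Both sums have norm at most $c\sqrt\delta$, by Lemma~\ref{half} applied with $\psi=\partial_k\psi_j$, $k=1,2,3$. Thus \eqref{contraction} yields
\[
\|\cu\tilde u\|\le\|\cu u\|+c\sqrt\delta,\qquad
\|\di_{\tilde\Omega}\tilde u\|\le\|\di_\Omega u\|+c\sqrt\delta .
\]
Squaring these inequalities and $\|\tilde u\|\le\|u\|+c\sqrt\delta$, we obtain the bound for $Q_{\tilde\Omega}(\tilde u)$.
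\end{proof}

\section{Spectral stability}\label{stab}

We first compare the resolvents of two domains as operators on $L^2(\R^3)^3$.

\begin{theorem}\label{rate}
There exists $c>0$, depending only on $\A$ and $\tau$, such that
\[
\|S_\Omega-S_{\tilde\Omega}\|\le c\,d_\A(\Omega,\tilde\Omega)^{1/2}
\]
for all domains $\Omega,\tilde\Omega$ of class $C(\A)$.
\end{theorem}

\begin{proof}
Both operators have norm at most one, so we may assume that $\delta=d_\A(\Omega,\tilde\Omega)\le t_0$. Let $\|f\|=1$ and $u=S_\Omega f$. Then $Q_\Omega(u)\le1$. With $\tilde u$ as in Theorem~\ref{transfer}, formula \eqref{dirichlet} gives
\[
\ip{S_{\tilde\Omega}f}{f}\ge2\ip{f}{\tilde u}-Q_{\tilde\Omega}(\tilde u)
\ge2\ip{f}{u}-Q_\Omega(u)-c\sqrt\delta=\ip{S_\Omega f}{f}-c\sqrt\delta .
\]
Interchanging the domains, we get $|\ip{(S_\Omega-S_{\tilde\Omega})f}{f}|\le c\sqrt\delta$. This is the assertion, because $S_\Omega-S_{\tilde\Omega}$ is self-adjoint.
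\end{proof}

It remains to put this in the form of \cite[Thm.~4]{lamzac}, which uses the notions of convergence of Vainikko \cite{vai}. Given domains $\Omega_\epsilon$, $\epsilon>0$, and $\Omega_0=\Omega$, write $S_\epsilon=S_{\Omega_\epsilon}$ and $\mu_n(\epsilon)=\mu_n(\Omega_\epsilon)$.

\begin{defn}
For $f_\epsilon\in L^2(\Omega_\epsilon)^3$ and $f\in L^2(\Omega)^3$, the notation $f_\epsilon\xrightarrow{E}f$ means that $\|f_\epsilon-f\|_{L^2(\Omega_\epsilon)^3}\to0$ as $\epsilon\to0$. Compact convergence $S_\epsilon\xrightarrow{C}S_0$ means that
\begin{enumerate}[label=(\alph*),font=\upshape]
\item $f_\epsilon\xrightarrow{E}f$ implies $S_\epsilon f_\epsilon\xrightarrow{E}S_0f$;
\item if $\epsilon_k\to0$ and $f_k\in L^2(\Omega_{\epsilon_k})^3$ have norm one, then a subsequence of $S_{\epsilon_k}f_k$ $E$-converges to an element of $L^2(\Omega)^3$.
\end{enumerate}
\end{defn}

\begin{theorem}\label{principale}
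Let $\Omega$ and $\Omega_\epsilon$, $\epsilon>0$, be domains of class $C(\A)$ such that $d_\A(\Omega_\epsilon,\Omega)\to0$ as $\epsilon\to0$. Then $S_\epsilon\xrightarrow{C}S_0$, and eigenvalues and eigenfunctions converge in the following sense.
\begin{enumerate}[label=(\roman*),font=\upshape]
\item For every $n$ we have $|\mu_n(\epsilon)-\mu_n(0)|\le c\,d_\A(\Omega_\epsilon,\Omega)^{1/2}$. In particular $\lambda_n(\Omega_\epsilon)\to\lambda_n(\Omega)$.
\item For $\epsilon>0$ let $u_n(\epsilon)$, $n\ge1$, be orthonormal eigenfunctions for $\mu_n(\epsilon)$. Every sequence $\epsilon_k\to0$ has a subsequence along which $u_n(\epsilon_k)\xrightarrow{E}u_n$ for all $n$, where the $u_n$ are orthonormal eigenfunctions for $\mu_n(0)$.
\item Let $J$ be a finite set of indices such that $\mu_n(0)\ne\mu_m(0)$ whenever $n\in J$ and $m\notin J$. Let $u_n$, $n\in J$, be orthonormal eigenfunctions for $\mu_n(0)$. Then there are orthonormal fields $v_n(\epsilon)$, $n\in J$, in the span of $\{u_m(\epsilon):m\in J\}$ such that $v_n(\epsilon)\xrightarrow{E}u_n$.
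\end{enumerate}
\end{theorem}

\begin{proof}
Since $|\Omega\setminus\Omega_\epsilon|\le c\,d_\A(\Omega_\epsilon,\Omega)\to0$, $E$-convergence is the same as convergence in $L^2(\R^3)^3$. By Theorem~\ref{rate}, $\|S_\epsilon-S_0\|\to0$. As $S_0$ is compact, it follows that
\begin{equation}\label{weakstrong}
\epsilon_k\to0,\quad f_k\rightharpoonup f\ \text{ weakly in }L^2(\R^3)^3
\quad\Longrightarrow\quad\|S_{\epsilon_k}f_k-S_0f\|\to0 .
\end{equation}
This gives (a), and also (b), because bounded sequences have weakly convergent subsequences.

The other statements are the usual consequences of norm convergence. By the min-max principle, $|\mu_n(\epsilon)-\mu_n(0)|\le\|S_\epsilon-S_0\|$, which proves (i). For (ii), take a diagonal subsequence along which $u_n(\epsilon_k)\rightharpoonup u_n$ for every $n$. By (i) and \eqref{weakstrong}, $u_n(\epsilon_k)=\mu_n(\epsilon_k)^{-1}S_{\epsilon_k}u_n(\epsilon_k)$ converges strongly to $\mu_n(0)^{-1}S_0u_n$. Hence the $u_n$ are orthonormal and $S_0u_n=\mu_n(0)u_n$. For (iii), let $P_\epsilon$ be the orthogonal projection onto the span in question. By (i), for small $\epsilon$ it is the Riesz projection of $S_\epsilon$ along a fixed contour, so it converges in norm to the corresponding projection of $S_0$. Thus $P_\epsilon u_n\to u_n$ for $n\in J$, and it suffices to apply the Gram--Schmidt process to the fields $P_\epsilon u_n$.
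\end{proof}

\begin{remark}
Under the hypotheses of \cite[Thm.~4]{lamzac}, the domains are of class $C(\A)$ and $d_\A(\Omega_\epsilon,\Omega)<\kappa_\epsilon\to0$. Hence Theorem~\ref{principale} contains that theorem, as well as the stability assertions of \cite[Thms.~8 and~9]{lamzac}. The uniform Gaffney inequalities established in \cite[\S5]{lamzac} are separate results, which we neither use nor reprove.
\end{remark}

\section{Continuous boundaries and applications to oscillating boundaries}\label{appl}

Compactness of the embedding of $\xn(\Omega)$ into $L^2(\Omega)^3$ is known for Lipschitz domains \cite{web}, for weakly Lipschitz domains \cite{lsw,pic} and for certain cusps \cite{wit}. Estimate \eqref{close} gives it for all continuous profiles, as announced in Section~\ref{prelim}.

\begin{lemma}\label{compact}
If $\Omega$ is of class $C(\A)$, then $\xn(\Omega)$ is compactly embedded into $L^2(\Omega)^3$.
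\end{lemma}

\begin{proof}
By \eqref{close}, the embedding is the norm limit as $t\to0^+$ of the maps $u\mapsto(T_{-t}u)|_\Omega$. So it suffices to show that these are compact for $0<t\le t_0$. The field $(T_{-t}u)|_\Omega$ depends only on the values of $u$ on the compact set
\[
K=\bigcup_{j=1}^s\{x\in K_j:\ x+t\xi_j\in\overline\Omega\}.
\]
The $j$-th set lies in $V_j\subset\Omega$ if $j>s'$. If $j\le s'$, it lies in $V_j$ at a vertical distance at least $t$ below the graph of $g_j$. Thus $K\subset\Omega$. Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ on $K$, so that $T_{-t}u=T_{-t}(\zeta u)$ in $\Omega$. By Plancherel's theorem,
\[
\|\nabla(\zeta u)\|^2=\|\cu(\zeta u)\|^2+\|\di(\zeta u)\|^2 .
\]
By Rellich's theorem, $u\mapsto\zeta u$ is therefore compact from $\xn(\Omega)$ to $L^2(\R^3)^3$, and $T_{-t}$ is bounded on the latter space.
\end{proof}

For oscillating boundaries, Theorems~\ref{rate} and~\ref{principale} show that only the amplitude of the oscillations matters.

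\begin{cor}\label{osc}
Let $\alpha>0$, and let $\Omega$, $\Omega_\epsilon$ be domains of class $C(\A)$ whose profiles satisfy
\[
g_{\epsilon,j}(\bar x)=g_j(\bar x)+\epsilon^\alpha B_j(\bar x/\epsilon)\chi_j(\bar x),\qquad j=1,\dots,s',
\]
with $B_j$ and $\chi_j$ bounded and continuous. Then $\|S_\epsilon-S_0\|=O(\epsilon^{\alpha/2})$, and the conclusions of Theorem~\ref{principale} hold.
\end{cor}

\begin{proof}
We have $d_\A(\Omega_\epsilon,\Omega)=O(\epsilon^\alpha)$.
\end{proof}

This covers the range $0<\alpha\le3/2$, which is left open in \cite[Remark~4]{lamzac}. No strange term appears at $\alpha=3/2$, in agreement with the formal analysis mentioned there. For $\alpha<3/2$ there is no degeneration to Dirichlet boundary conditions.

\begin{remark}
The exponent $1/2$ in Theorem~\ref{rate} cannot be increased. Let $\Omega$ and $\tilde\Omega$ be the balls of radii $1$ and $1-h$ centred at the origin. For small $h>0$ they belong to a fixed class $C(\A)$, and $d_\A(\Omega,\tilde\Omega)=O(h)$. The field $u=\nabla(\sin(\pi|x|)/|x|)$ on $\Omega$ satisfies $S_\Omega u=(1+\tau\pi^2)^{-1}u$, and $|u|=\pi$ on $\partial\Omega$. Since $S_{\tilde\Omega}u$ vanishes outside $\tilde\Omega$,
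\[
\|(S_\Omega-S_{\tilde\Omega})u\|\ge(1+\tau\pi^2)^{-1}\|u\|_{L^2(\Omega\setminus\tilde\Omega)^3},
\]
and the right-hand side is of exact order $\sqrt h$. We do not claim that the rate for the eigenvalues in Theorem~\ref{principale}(i) is optimal.
\end{remark}

\end{document}
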